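\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cmpl}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\prf}{\noindent\textbf{Proof. }}
\newcommand{\bs}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title{On the Brown--Chevreau--Pearcy theorem\\
for positive contractions on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

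\begin{document}
\maketitle

\begin{abstract}
We prove that every positive contraction on a complex $L^p$-space,
$1<p<\infty$, whose spectrum contains the unit circle has a non-trivial
invariant subspace. Infinitely many spectral points on the circle already
suffice. The first statement also holds for contractively regular operators,
and for Dunford--Schwartz operators on noncommutative $L^p$-spaces. These
operators need not be polynomially bounded. As a consequence, a typical
positive contraction on $\ell^p$ or $L^p[0,1]$ has a non-trivial invariant
subspace, in the strong as well as in the strong-star topology.
\end{abstract}

\section{Introduction}

Given an operator $T$ on a complex Banach space $X$, a closed subspace
$M\subseteq X$ is \emph{invariant} if $TM\subseteq M$, \emph{hyperinvariant} if
it is invariant under every operator commuting with $T$, and
\emph{non-trivial} if $M\neq\{0\},X$. We now know that non-trivial invariant
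subspaces may fail to exist even on the most classical spaces. A Hilbert space
example was recently found by Claude (Anthropic), see \cite{Ba}. There are
examples on reflexive $L^p$-spaces \cite{Lp}, and there is a positive
contraction on $\ell^2$ without such subspaces \cite{KL2}. What remains is to
find out which operators do have them. One of the strongest answers is the
theorem of Brown, Chevreau and Pearcy \cite{BCP}: a Hilbert space contraction
whose spectrum contains the unit circle has a non-trivial invariant subspace.
No smaller subset of the circle is enough \cite{KL1}.

This theorem is closely tied to the study of typical operators. Eisner and
M\'atrai \cite{EM} showed that the spectrum of a typical Hilbert space
contraction, in the strong or the strong-star topology, is the closed unit
disk, and they proposed $L^p$-spaces as the next setting to investigate.
Grivaux, Matheron and Menet \cite{GMM} found the same typical spectrum on
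$\ell^p$, and identified the lack of a Brown--Chevreau--Pearcy theorem as the
obstacle to deducing invariant subspaces from it. Gillet \cite{G} considered
positive contractions on $\ell^p$ and obtained typical invariant subspaces for
$p=1$ and $p=2$. The closest earlier result is the theorem of Ambrozie and
M\"uller \cite{AM}, refined by R\'ejasse \cite{Re}. It extends \cite{BCP} to
operators on reflexive spaces which are \emph{polynomially bounded}, i.e.\
satisfy von Neumann's inequality up to a constant. On $\ell^p$ with $p\neq2$
this assumption fails for the shift, and it fails for a typical positive
contraction.

In this paper we dispense with polynomial boundedness. Our main result is that
\emph{for $1<p<\infty$, every positive contraction on an $L^p$-space whose
spectrum contains the unit circle has a non-trivial invariant subspace.}

In Section \ref{srev} we prove an abstract theorem on uniformly convex spaces.
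Von Neumann's inequality is required only on the range of $\Id-TS$, where $S$
is an auxiliary contraction, called a reverse of $T$. Every Hilbert space
contraction has its adjoint as a reverse, so the theorem contains that of
\cite{BCP}.

Section \ref{sLp} treats $L^p$-spaces. We embed a positive contraction, or a
contraction dominated by one, into an analytic family of contractions on the
whole $L^p$-scale, and obtain a reverse by reflecting the family in the line
$\re z=1/2$. It follows that a positive contraction without non-trivial
invariant subspaces has only finitely many spectral points on the circle.
The argument also covers operators which are contractive on $L^r$ and $L^{r'}$
for some $r<p<r'$, with no positivity assumption, and it carries over to
noncommutative $L^p$-spaces.

In Section \ref{styp} we return to typical operators and settle the cases
$1<p<\infty$, $p\neq2$, left open in \cite{G}. Section \ref{sout} lists some
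problems.

Let us indicate which ideas are borrowed. The iteration is that of S.\ Brown
\cite{Br}. The dichotomy between hyperinvariant subspaces and accurate
approximate eigenvectors goes back to Apostol \cite{Ap}. We use it in the
radial form of \cite{AM}, where we also learned to absorb a mixed term by a
choice of phase. Lemma \ref{zenger} replaces Zenger's lemma \cite{Z}, which is
used in \cite{AM}. Its proof combines the extremal problem behind the results
of Zenger and Lozanovskii \cite{Lo} with a maximization over signs as in
\cite{Na}. The new ingredients are the notion of a reverse, the transfer of
approximate eigenvectors to the vectors obeying von Neumann's inequality, and
the construction of reverses on $L^p$.

We also state the limits of the result. We do not know whether it holds for
all contractions on $L^p$ when $p\neq2$, and our method says nothing about
$p=1$.

\section{Preliminaries}\label{spre}

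All spaces are complex, and $\nat=\{0,1,2,\dots\}$. We write $\bD$ for the
open unit disk, $\bT$ for the unit circle, and $p'$ for the exponent conjugate
to $p$. The set of contractions on a Banach space $X$ is $C(X)$. The value of
$\vp\in X^\star$ at $x\in X$ is $\pr{x,\vp}$, and $T^\star$ is the Banach space
adjoint of $T$.

Let $\mathcal P$ be the space of polynomials, with the norm
$\|f\|_\infty=\sup_{\bD}|f|$. For $f\in\mathcal P$ and $\lambda\in\bD$ we set
$f_\lambda(z)=(f(z)-f(\lambda))/(z-\lambda)$. Then
\begin{equation}\label{div}
f(T)=f(\lambda)\Id+f_\lambda(T)(T-\lambda),\qquad
\|f_\lambda\|_\infty\leq\frac{2\|f\|_\infty}{1-|\lambda|}.
\end{equation}
Let $Q$ be the space of functionals on $\mathcal P$ of the form
$f\mapsto\int_\bT fw$ with $w\in L^1(\bT)$, endowed with the dual norm. It is
isometric to $L^1/H^1_0$, so it is complete and its dual is $H^\infty$. For
$\lambda\in\bD$, the evaluation $e_\lambda(f)=f(\lambda)$ is an element of $Q$
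of norm one. When an operator $T$ on $X$ is fixed, we write
$$(x\otimes\vp)(f)=\pr{f(T)x,\vp}\qquad
(x\in X,\ \vp\in X^\star,\ f\in\mathcal P).$$

The next fact follows from Fatou's theorem and the Hahn--Banach theorem.

\begin{prop}[\cite{BSZ}]\label{bsz}
If almost every point of $\bT$ is a non-tangential limit of points of
$\Lambda\subseteq\bD$, then the closed absolutely convex hull of
$\{e_\lambda\colon\lambda\in\Lambda\}$ is the closed unit ball of $Q$.
\end{prop}

We use the $2$-uniform convexity of $L^r$ for $1<r\leq2$ (see \cite{BCL}):
\begin{equation}\label{bcl}
\Big\|\frac{u+v}2\Big\|_r^2+(r-1)\Big\|\frac{u-v}2\Big\|_r^2
\leq\frac{\|u\|_r^2+\|v\|_r^2}2 .
\end{equation}
Finally we recall two spectral results. The first is due to Lotz
(see \cite[Theorem V.4.9]{Sch}), the second to Katznelson and Tzafriri
\cite{KT}.

\begin{prop}\label{lotz}
Let $T\in C(X)$.
\begin{enumerate}
\item If $X$ is a Banach lattice, $T$ is positive and
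$\lambda\in\sigma(T)\cap\bT$, then $\lambda^k\in\sigma(T)$ for every integer
$k$.
\item If $\sigma(T)\cap\bT\subseteq\{1\}$, then $\|T^{n+1}-T^n\|\to0$.
\end{enumerate}
\end{prop}

\section{Contractions with a reverse}\label{srev}

\begin{defin}\label{rev}\rm
Let $T,S\in C(X)$. Put $D=\Id-TS$ and $R_n=\Id-S^nT^n$ $(n\in\nat)$. For
$x\in X$ and $m\in\nat$ let
$$\omega_m(x)=\sup\{\|R_nT^mf(T)x\|\colon
n\in\nat,\ f\in\mathcal P,\ \|f\|_\infty\leq1\}.$$
Let $G$ be the space of all $x\in X$ such that
\begin{enumerate}
\item[(a)] $x\otimes\vp\in Q$ for every $\vp\in X^\star$;
\item[(b)] $\lim_{m\to\infty}\omega_m(x)=0$.
\end{enumerate}
We call $S$ a \emph{reverse} of $T$ if $\Ran D\subseteq G$.
\end{defin}

The choice $S=0$ is possible exactly when $T$ is strongly stable and has a
weakly continuous $H^\infty$-calculus, which is the situation at the core of
\cite{AM}. In general $G$ is not closed in $X$. The goal of this section is
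the following theorem.

\begin{thm}\label{abstract}
Let $X$ be uniformly convex. Suppose that $T\in C(X)$ has a reverse and
$\bT\subseteq\sigma(T)$. Then at least one of the following holds.
\begin{enumerate}
\item $T$ has a non-trivial hyperinvariant subspace.
\item Every $L\in Q$ is of the form $x\otimes\vp$ with $x\in X$ and
$\vp\in X^\star$.
\end{enumerate}
In either case $T$ has a non-trivial invariant subspace.
\end{thm}

The plan is as follows. Because of the reverse, $T-\lambda$ is invertible
modulo $G$ for every $\lambda\in\bD$, so the resolvent of $T$ is controlled by
the action of $T$ on $G$. If there is no hyperinvariant subspace, this gives
many approximate eigenvectors in $G$, on which all of the unit ball of
$\mathcal P$ acts almost by scalars. We then solve $x\otimes\vp=L$ by
successive corrections. The operators $R_nT^m$ nearly annihilate the vector
constructed so far and roughly preserve the correction, which keeps the two
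from interfering.

\subsection{Elementary observations}

For the rest of Section \ref{srev}, $S$ is a reverse of $T\in C(X)$. By the
uniform boundedness principle and (a),
$$\|x\|_G=\sup\{\|f(T)x\|\colon\|f\|_\infty\leq1\}$$
is finite on $G$. Clearly $\|x\|\leq\|x\|_G$ and $\omega_m(x)\leq2\|x\|_G$, and
$\omega_m(x)$ is non-increasing in $m$. Since $Q$ is complete, it follows that
$(G,\|\cdot\|_G)$ is a Banach space. Moreover, $T$ acts on $G$ as a
contraction. By the closed graph theorem, there is a $C>0$ such that
\begin{equation}\label{Dbound}
\|D\xi\|_G\leq C\|\xi\|\qquad(\xi\in X).
\end{equation}

\begin{lem}\label{division}
If $\lambda\in\bD$, $x\in X$ and $(T-\lambda)x\in G$, then $x\in G$.
\end{lem}
\prf Let $v=(T-\lambda)x$ and $\vp\in X^\star$, and let $w\in L^1(\bT)$
represent $v\otimes\vp$. By \eqref{div},
$$(x\otimes\vp)(f)=f(\lambda)\pr{x,\vp}
+\int_\bT f\,\frac{w}{z-\lambda}-f(\lambda)\int_\bT\frac{w}{z-\lambda},$$
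so (a) holds. Next apply \eqref{div} to the polynomial $z^mf$ and the vector
$x$, and then apply $R_nT^m$. This gives
$$\omega_{2m}(x)\leq2|\lambda|^m\|x\|+\frac{2\,\omega_m(v)}{1-|\lambda|},$$
and (b) follows.\bs

The next lemma is a standard contour argument, cf.\ \cite[Chapter 6]{RR} and
\cite{AM}. We include the proof to make clear that contractivity is all it
needs.

\begin{lem}\label{radii}
Let $\bT\subseteq\sigma(T)$ and $M>0$. Suppose that for uncountably many
$\zeta\in\bT$ we have $r\zeta\notin\sigma(T)$ and
$\|(T-r\zeta)^{-1}\|\leq M(1-r)^{-4}$ for all $r<1$ sufficiently close to $1$.
Then $T$ has a non-trivial hyperinvariant subspace.
\end{lem}
\prf There are an $r_0\in(0,1)$ and an uncountable set $Z\subseteq\bT$ such
that the assumption holds for all $\zeta\in Z$ and $r_0\leq r<1$. Some point
of $Z$ is an accumulation point of $Z$, and the resolvent set is open. Hence
there is an open arc $I$ with $r_0I\cap\sigma(T)=\emptyset$ which contains
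infinitely many points of $Z$. Choose disjoint closed arcs
$I_1,I_2\subseteq I$ such that $I_i$ has distinct endpoints $a_i,b_i\in Z$. Let
$\Gamma_i$ be the boundary of $\{r\zeta\colon r_0\leq r\leq2,\ \zeta\in I_i\}$,
and set
$$w_i(z)=(z-a_i)^5(z-b_i)^5,\qquad
A_i=\frac1{2\pi\mathrm i}\int_{\Gamma_i}w_i(z)(z-T)^{-1}\,dz .$$
Since $\|(z-T)^{-1}\|\leq(|z|-1)^{-1}$ for $|z|>1$, the integrand extends
continuously to $a_i$ and $b_i$. Each $A_i$ commutes with every operator
commuting with $T$. The contours bound disjoint regions, so $A_1A_2=0$ by the
resolvent identity and Cauchy's theorem.

Let $\zeta$ be an inner point of $I_i$. As $\zeta\in\partial\sigma(T)$, there
are unit vectors $x_n$ with $(T-\zeta)x_n\to0$. Then
$$A_ix_n-w_i(\zeta)x_n=\frac1{2\pi\mathrm i}\int_{\Gamma_i}
\frac{w_i(z)}{z-\zeta}(z-T)^{-1}(T-\zeta)x_n\,dz\to0 .$$
Thus $A_i\neq0$ for $i=1,2$, and $\ker A_1$ is the required subspace.\bs

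Uniform convexity enters only through the following lemma.

\begin{lem}\label{zenger}
Let $X$ be uniformly convex. There is a $\gamma\in(0,1)$ with the following
property. Let $F$ be a finite set, let $y_j\in X$ $(j\in F)$ be unit vectors,
and let $\alpha_j>0$ $(j\in F)$ have sum $1$. Then there are $c_j\in\cmpl$,
a functional $\psi_0$ of norm one and a set $J\subseteq F$ such that
\begin{enumerate}
\item $\|\sum_{j\in F}\theta_jc_jy_j\|\leq1$ whenever $|\theta_j|\leq1$
$(j\in F)$;
\item $|\pr{c_jy_j,\psi_0}|\geq\gamma\alpha_j$ $(j\in J)$, and
$\sum_{j\in J}\alpha_j\geq1/2$.
\end{enumerate}
\end{lem}
\prf Choose $\gamma$ so that $\|u\pm v\|\leq1$ and $\|u\|\geq1-\gamma$ imply
$\|v\|\leq1/2$. Consider the norm
$$U(c)=\max\Big\{\Big\|\sum_{j\in F}\theta_jc_jy_j\Big\|\colon
|\theta_j|\leq1\ (j\in F)\Big\}$$
on $\cmpl^F$. It depends only on the moduli $|c_j|$, and by convexity the
maximum is attained at unimodular $\theta_j$. Let $c$ maximize
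$\prod_j|c_j|^{\alpha_j}$ subject to $U(c)\leq1$. Then $U(c)=1$, which gives
the first statement. For $B\subseteq F$ put $\alpha(B)=\sum_{j\in B}\alpha_j$.
By maximality,
$$(1+t)^{\alpha(B)}\leq U(c+t1_Bc)\leq1+tU(1_Bc)\qquad(t>0),$$
hence $\alpha(B)\leq U(1_Bc)$.

After changing the arguments of the $c_j$, we have $\|\sum_jc_jy_j\|=1$. Let
$\psi_0$ be a norming functional for this vector, and let
$$J=\{j\in F\colon|\pr{c_jy_j,\psi_0}|\geq\gamma\alpha_j\},\qquad
B=F\setminus J .$$
Then $u=\sum_{j\in J}c_jy_j$ satisfies
$\|u\|\geq|\pr{u,\psi_0}|\geq1-\gamma$. Choose
$v=\sum_{j\in B}\theta_jc_jy_j$ with $|\theta_j|\leq1$ and $\|v\|=U(1_Bc)$.
Since $\|u\pm v\|\leq U(c)=1$, we get $\alpha(B)\leq\|v\|\leq1/2$.\bs

\subsection{Approximate eigenvectors in $G$}

Our key observation is that a lower bound on $G$ gives a resolvent bound on
the whole of $X$.

\begin{lem}\label{transfer}
Let $\lambda\in\bD$ be an eigenvalue neither of $T$ nor of $T^\star$. Suppose
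that $\kappa>0$ and $\|(T-\lambda)y\|_G\geq\kappa\|y\|_G$ $(y\in G)$. Then
$\lambda\notin\sigma(T)$ and
$$\|(T-\lambda)^{-1}\|\leq\frac{1+C/\kappa}{1-|\lambda|}.$$
\end{lem}
\prf Put $B=S(\Id-\lambda S)^{-1}$ and $K=D(\Id-\lambda S)^{-1}$. Then
\begin{equation}\label{BK}
(T-\lambda)B=\Id-K .
\end{equation}
We have $\|B\|\leq(1-|\lambda|)^{-1}$, and by \eqref{Dbound}, $K$ maps $X$
into $G$ with norm at most $C(1-|\lambda|)^{-1}$.

The subspace $(T-\lambda)G$ is closed in $G$, and we claim that it equals $G$.
Let $u\in G^\star$ vanish on it, and let $\vp=u\circ K\in X^\star$. By Lemma
\ref{division}, $u$ vanishes on $G\cap\Ran(T-\lambda)$. By \eqref{BK}, we have
$\xi-K\xi\in\Ran(T-\lambda)$ for every $\xi\in X$. So if
$\xi\in\Ran(T-\lambda)$, then $K\xi\in G\cap\Ran(T-\lambda)$ and
$\pr{\xi,\vp}=0$. This means that $T^\star\vp=\lambda\vp$, hence $\vp=0$. Now
if $\xi\in G$, then $\xi-K\xi\in G\cap\Ran(T-\lambda)$, so
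$u(\xi)=\pr{\xi,\vp}=0$. Thus $u=0$, and the claim follows.

Let $V$ be the inverse of $T-\lambda$ on $G$; its norm is at most $1/\kappa$.
By \eqref{BK}, $B+VK$ is a right inverse of $T-\lambda$ on $X$, and it obeys
the stated bound. Since $T-\lambda$ is injective, we are done.\bs

\begin{prop}\label{eigen}
Suppose that $\bT\subseteq\sigma(T)$ and that $T$ has no non-trivial
hyperinvariant subspace. Then there are $\lambda_j\in\bD$, $y_j\in G$ and
$\eta_j>0$ $(j\in\nat)$ such that
\begin{enumerate}
\item $|\lambda_j|\to1$, and almost every point of $\bT$ is a non-tangential
limit of a subsequence of $(\lambda_j)$;
\item $\|y_j\|=1$, $\sum_j\eta_j<\infty$, and
\begin{equation}\label{appr}
\|f(T)y_j-f(\lambda_j)y_j\|\leq\eta_j\|f\|_\infty\qquad
(f\in\mathcal P,\ j\in\nat).
\end{equation}
\end{enumerate}
\end{prop}
\prf The operator $T$ is not scalar. So neither $T$ nor $T^\star$ has an
eigenvalue $\lambda$, as otherwise $\ker(T-\lambda)$ or the closure of
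$\Ran(T-\lambda)$ would be a non-trivial hyperinvariant subspace. Let
$$\Lambda=\{\lambda\in\bD\colon\exists y\in G\ \
(\|y\|_G=1,\ \|(T-\lambda)y\|_G<(1-|\lambda|)^3)\}.$$
By Lemma \ref{transfer}, every $\lambda\in\bD\setminus\Lambda$ lies outside
$\sigma(T)$ and satisfies
$\|(T-\lambda)^{-1}\|\leq(1+C)(1-|\lambda|)^{-4}$. So by Lemma \ref{radii},
for all but countably many $\zeta\in\bT$ there are $r<1$ arbitrarily close to
$1$ with $r\zeta\in\Lambda$.

For $k\geq1$ and $0\leq l<2^k$ consider the box
$$\{re^{2\pi\mathrm it}\colon
2^{-k-1}<1-r\leq2^{-k},\ l2^{-k}\leq t<(l+1)2^{-k}\}.$$
Select one point of $\Lambda$ from each box meeting $\Lambda$, and enumerate
the selected points as $(\lambda_j)$. Put $\delta_j=1-|\lambda_j|$. Then
$\delta_j\leq1/2$ and $\sum_j\delta_j^2\leq\sum_k2^k4^{-k}<\infty$. If
$r\zeta$ and $\lambda_j$ lie in the same box, then
$|\lambda_j-\zeta|\leq(2+4\pi)\delta_j$. This proves the first statement.

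Let $y$ witness $\lambda_j\in\Lambda$. By \eqref{div},
$\|f(T)y-f(\lambda_j)y\|\leq2\delta_j^2\|f\|_\infty$ for all
$f\in\mathcal P$. In particular
$1=\|y\|_G\leq\|y\|+2\delta_j^2$, so $\|y\|\geq1/2$. Now $y_j=y/\|y\|$ and
$\eta_j=4\delta_j^2$ satisfy the second statement.\bs

\subsection{Proof of Theorem \ref{abstract}}

Assume that $X$ is uniformly convex, that $\bT\subseteq\sigma(T)$, and that
$T$ has no non-trivial hyperinvariant subspace. Let $\gamma$ be as in Lemma
\ref{zenger}, and let $\lambda_j,y_j,\eta_j$ be as in Proposition
\ref{eigen}.

\begin{lem}\label{step}
Let $x\in G$, $\vp\in X^\star$ and $E\in Q$. There are $y\in G$ and
$\psi\in X^\star$ with $\|y\|\leq\|E\|^{1/2}$ and
$\|\psi\|\leq(4/\gamma)\|E\|^{1/2}$ such that
$$\|(x+y)\otimes(\vp+\psi)-x\otimes\vp-E\|\leq\tfrac78\|E\|.$$
\end{lem}
\prf The case $E=0$ is trivial, so by homogeneity we can assume $\|E\|=1$.
Put $\ve=\gamma/80$. Choose $m$ with $\omega_m(x)<\ve$. Then choose $j_0$ so
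that
$$|\lambda_j|^m\geq\tfrac12\quad(j\geq j_0),\qquad
(1+\|\vp\|)\sum_{j\geq j_0}\eta_j<\ve .$$
By Proposition \ref{bsz}, there are a finite set $F$ of indices $j\geq j_0$
and numbers $a_j\neq0$ $(j\in F)$ with
\begin{equation}\label{atoms}
\sum_{j\in F}|a_j|=1,\qquad
\Big\|E-\sum_{j\in F}a_je_{\lambda_j}\Big\|<\ve .
\end{equation}
Apply Lemma \ref{zenger} with $\alpha_j=|a_j|$ to obtain $c_j$, $\psi_0$ and
$J$; note that $|c_j|\leq1$. Finally choose $n$ with
$\sum_{j\in F}|\lambda_j|^n<\ve$, and set
$$\psi_1=\frac2\gamma(R_nT^m)^\star\psi_0,\qquad
b_j=\frac2\gamma\lambda_j^m\pr{y_j,\psi_0}\quad(j\in F).$$
Then $\|\psi_1\|\leq4/\gamma$ and $|c_jb_j|\geq|a_j|$ $(j\in J)$. By the
choice of $m$,
\begin{equation}\label{cross}
\|x\otimes\psi_1\|\leq2\ve/\gamma .
\end{equation}

Let $\|f\|_\infty\leq1$. We have
$R_nT^mf(T)y_j=T^mf(T)y_j-S^nT^{n+m}f(T)y_j$. So \eqref{appr}, applied to
$z^mf$ and to $z^{n+m}f$, gives
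$$\|R_nT^mf(T)y_j-\lambda_j^mf(\lambda_j)y_j\|\leq2\eta_j+|\lambda_j|^n .$$
Hence for $s=\pm1$ and $j\in F$,
\begin{equation}\label{diag}
\big\|y_j\otimes(\vp+s\psi_1)-(\pr{y_j,\vp}+sb_j)e_{\lambda_j}\big\|
\leq\eta_j\|\vp\|+\frac2\gamma(2\eta_j+|\lambda_j|^n).
\end{equation}

For each $j$, the inequality $|\pr{y_j,\vp}+sb_j|\geq|b_j|$ holds for at least
one of the two signs $s$. So we can fix $s$ such that the set $J'$ of those
$j\in J$ for which it holds satisfies $\sum_{j\in J'}|a_j|\geq1/4$. Put
$$\psi=s\psi_1,\qquad
\theta_j=\frac{a_j}{c_j(\pr{y_j,\vp}+sb_j)}\quad(j\in J'),\qquad
y=\sum_{j\in J'}\theta_jc_jy_j\in G .$$
Then $|\theta_j|\leq1$, so $\|y\|\leq1$ by Lemma \ref{zenger}. By
\eqref{diag},
$$\Big\|y\otimes(\vp+\psi)-\sum_{j\in J'}a_je_{\lambda_j}\Big\|
\leq\ve+6\ve/\gamma,$$
while $\|E-\sum_{j\in J'}a_je_{\lambda_j}\|\leq3/4+\ve$ by \eqref{atoms}.
Together with \eqref{cross}, this yields
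$$\|x\otimes\psi+y\otimes(\vp+\psi)-E\|\leq\tfrac34+10\ve/\gamma=\tfrac78,$$
which is the desired estimate.\bs

\noindent\textbf{Proof of Theorem \ref{abstract}.}
Suppose that the first alternative fails, and let $L\in Q$. Start with $x_0=0$
and $\vp_0=0$. Given $x_k\in G$ and $\vp_k\in X^\star$, the functional
$E_k=L-x_k\otimes\vp_k$ lies in $Q$. Apply Lemma \ref{step} to
$x_k,\vp_k,E_k$, and put $x_{k+1}=x_k+y$ and $\vp_{k+1}=\vp_k+\psi$. Then
$\|E_k\|\leq(7/8)^k\|L\|$. So $(x_k)$ and $(\vp_k)$ converge in norm to some
$x\in X$ and $\vp\in X^\star$. For each $f\in\mathcal P$ we get
$\pr{f(T)x,\vp}=\lim_k\pr{f(T)x_k,\vp_k}=L(f)$. This is the second
alternative.

For $L=e_0$ we obtain $\pr{x,\vp}=1$ and $\pr{T^nx,\vp}=0$ $(n\geq1)$. The
closed linear span of $\{T^nx\colon n\geq1\}$ is invariant and does not
contain $x$. It is non-zero, because $T$ has no eigenvalue.\bs

\section{Contractions on $L^p$-spaces}\label{sLp}

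In this section $L^p=L^p(\mu)$ for an arbitrary measure $\mu$. An operator $T$
on $L^p$ is \emph{contractively regular} if there is a positive contraction
$P_0$ on $L^p$ with $|Tu|\leq P_0|u|$ $(u\in L^p)$. Positive contractions are
contractively regular. We come to the main result of the paper.

\begin{thm}\label{main}
Let $1<p<\infty$ and $T\in C(L^p)$. Suppose that one of the following holds.
\begin{enumerate}
\item\label{m1} $T$ is contractively regular.
\item\label{m2} For some $1\leq r<p<r'\leq\infty$, $T$ extends to a linear map
on $L^r+L^{r'}$ which is a contraction on $L^r$ and on $L^{r'}$.
\item\label{m3} $p=2$.
\end{enumerate}
If $\bT\subseteq\sigma(T)$, then $T$ has a non-trivial invariant subspace.
More precisely, $T$ has a non-trivial hyperinvariant subspace, or every
$L\in Q$ is of the form $x\otimes\vp$ with $x\in L^p$ and $\vp\in L^{p'}$.
\end{thm}

Case \ref{m3} is the theorem of \cite{BCP}. For positive operators, a much
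weaker spectral assumption is enough.

\begin{cor}\label{positive}
Let $1<p<\infty$, and let $T$ be a positive contraction on $L^p$ with no
non-trivial invariant subspace. Then $\sigma(T)\cap\bT$ is a finite set of
roots of unity, and there is a $k\geq1$ such that
$\lim_{n\to\infty}\|T^{n+k}-T^n\|=0$.
\end{cor}
\prf By Theorem \ref{main}, the closed set $\sigma(T)\cap\bT$ is not dense in
$\bT$. By Proposition \ref{lotz}, it is a union of cyclic subgroups of $\bT$.
These subgroups must therefore be finite and of bounded order. So
$\sigma(T^k)\cap\bT\subseteq\{1\}$ for some $k\geq1$. Now apply the second
part of Proposition \ref{lotz} to $T^k$, and note that $\|T^{n+k}-T^n\|$ is
non-increasing in $n$.\bs

The set $\sigma(T)\cap\bT$ in Corollary \ref{positive} need not be empty: the
example of \cite{KL2} has spectrum $[0,1]$.

To prove Theorem \ref{main}, we construct a reverse of $T$ when $p\geq2$.

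\subsection{Analytic families}

We write $(u\,|\,v)=\int u\overline v\,d\mu$, and $A^\dagger$ for the adjoint
of $A$ with respect to this pairing. Simple functions are assumed to be
integrable. For a finite family $\pi$ of disjoint sets of finite positive
measure, let $E_\pi$ be the averaging projection onto the span of their
indicator functions. When the families are directed by inclusion of these
spans, $E_\pi\to\Id$ strongly on each $L^r$, $1<r<\infty$.

\begin{defin}\rm
Let $0\leq a<1/2$ and $\Sigma=\{z\colon a<\re z<1-a\}$. A family of operators
$A_z$ on $L^{1/\re z}$ $(z\in\Sigma)$ with uniformly bounded norms is
\emph{analytic} if $z\mapsto(A_zu\,|\,v)$ is analytic for all simple $u,v$.
An operator $T$ on $L^p$ is \emph{extendable} if $T=T_{1/p}$ for an analytic
family of contractions $(T_z)$ on some such strip containing $1/p$.
\end{defin}

Products of analytic families are analytic. Indeed, $(A_zB_zu\,|\,v)$ is the
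pointwise limit of the uniformly bounded net of analytic functions
$(A_zE_\pi B_zu\,|\,v)$, so Montel's theorem applies. If $T$ is extendable,
then so is $T^\star$, by means of the family $(T_{1-z})^\star$.

The following is a form of Pisier's description of regular operators by
complex interpolation \cite{Pi}. We give a direct proof, based on the change
of density used by Akcoglu \cite{Ak}.

\begin{lem}\label{family}
Every contractively regular operator on $L^p$, $1<p<\infty$, is extendable.
\end{lem}
\prf Let $P_0$ be a positive contraction dominating $T$. Fix $\pi$ and
$0<\ve<1$, and work in the finite dimensional space $\Ran E_\pi$. Let $M$ be
the averaging over the union of $\pi$, and put
$$A=(1-\ve)E_\pi TE_\pi,\qquad P=(1-\ve)E_\pi P_0E_\pi+\ve M .$$
Then $P$ is a contraction whose matrix has strictly positive entries, and
$|Au|\leq P|u|$. Choose $g\geq0$ with $\|g\|_p=1$ and $\|Pg\|_p=\|P\|$, and let
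$h=Pg>0$. The function $P^\star(h^{p-1})$ has $L^{p'}$-norm at most $\|P\|^p$,
and its integral against $g$ equals $\|P\|^p$. By the case of equality in
H\"older's inequality, $P^\star(h^{p-1})=\|P\|^pg^{p-1}$. Hence $g>0$ and
$P^\star(h^{p-1})\leq g^{p-1}$.

For $0<\re z<1$ define
$$T^{\pi,\ve}_zu=h^{pz-1}A(g^{1-pz}E_\pi u).$$
Let $r=1/\re z$ and $u\in\Ran E_\pi$. The map $k\mapsto P(gk)/h$ is positive
and fixes the constants. Jensen's inequality, with $k=g^{-p/r}|u|$, gives
$$|T_z^{\pi,\ve}u|^r\leq h^p\big(P(gk)/h\big)^r
\leq h^{p-1}P(g^{1-p}|u|^r).$$
The integral of the right-hand side is at most $\|u\|_r^r$. So
$(T^{\pi,\ve}_z)$ is an analytic family of contractions.

Fix an ultrafilter on the pairs $(\pi,\ve)$ along which $\pi$ increases
cofinally and $\ve\to0$. Let $T_z$ be the corresponding limit of
$T_z^{\pi,\ve}$ in the weak operator topology of the reflexive space
$L^{1/\re z}$. These are contractions, they form an analytic family by
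Montel's theorem, and $T_{1/p}=T$.\bs

\subsection{Mapping properties of the reflected family}

Let $(T_z)_{z\in\Sigma}$ be an analytic family of contractions. Its
\emph{reflection}
$$S_z=(T_{1-\overline z})^\dagger\qquad(z\in\Sigma)$$
is again an analytic family of contractions. Note that $S_z=T_z^\dagger$ on the
line $\re z=1/2$. We prove the following.

\begin{prop}\label{reverse}
If $q\geq2$ and $1/q\in\Sigma$, then $S_{1/q}$ is a reverse of $T_{1/q}$.
\end{prop}

For a simple function $u$ with $\|u\|_r=1$ we write $u_z=\sgn(u)|u|^{rz}$,
which is a unit vector of $L^{1/\re z}$. For an analytic family $(A_z)$ and two
such functions $u,v$, the map $z\mapsto(A_zu_z\,|\,v_{1-\overline z})$ is
analytic.

Our first lemma says that a vector which loses little norm under $S_w$ is
almost recovered by $T_w$. Related estimates are known for conditional
expectations \cite{RX} and, by interpolation, for quantum channels \cite{JL}.
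The exponent $2$ is essential for us.

\begin{lem}\label{harnack}
Let $w\in\Sigma$ and $r=1/\re w\leq2$. There is a constant $C_r$, depending
only on $r$ and $\Sigma$, such that
$$\|u-T_wS_wu\|_r^2\leq C_r^2\big(\|u\|_r^2-\|S_wu\|_r^2\big)
\qquad(u\in L^r).$$
\end{lem}
\prf A vertical translation of $(T_z)$ translates $(S_z)$ in the same way, so
we can assume $w=1/r$. For a unit vector $u\in L^r$ let
$u^\sharp=\sgn(u)|u|^{r-1}$ be its norming vector in $L^{r'}$.

Let $u,v$ be simple unit vectors of $L^r$. The function
$\Phi(z)=(S_zu_z\,|\,v_{1-\overline z})$ is analytic on $\Sigma$, we have
$|\Phi|\leq1$, and
$$\Phi(w)=(S_wu\,|\,v^\sharp),\qquad
\Phi(1-w)=(S_{1-w}u^\sharp\,|\,v)=(u^\sharp\,|\,T_wv).$$
Harnack's inequality for the non-negative harmonic function $1-\re\Phi$ gives
a constant $H$, depending only on $r$ and $\Sigma$, such that
\begin{equation}\label{har}
1-\re(T_wv\,|\,u^\sharp)\leq H\big(1-\re(S_wu\,|\,v^\sharp)\big).
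\end{equation}
Since $u\mapsto u^\sharp$ is norm continuous, \eqref{har} holds for all unit
vectors $u,v\in L^r$.

Now let $\|u\|_r=1$ and $\rho=\|S_wu\|_r$. If $\rho=0$, the claim holds with
any $C_r\geq1$. Otherwise take $v=S_wu/\rho$ in \eqref{har}. Testing against
$u^\sharp$, we obtain $\|(u+T_wv)/2\|_r\geq1-H(1-\rho)/2$. So by \eqref{bcl},
$$\frac{r-1}4\|u-T_wv\|_r^2\leq1-\Big\|\frac{u+T_wv}2\Big\|_r^2
\leq H(1-\rho).$$
Moreover, $\|T_wv-T_wS_wu\|_r\leq1-\rho\leq(1-\rho)^{1/2}$. Since
$1-\rho\leq1-\rho^2$, the lemma holds with
$C_r=1+2(H/(r-1))^{1/2}$.\bs

The second lemma concerns Hilbert spaces.

\begin{lem}\label{hilbert}
Let $A$ be a contraction on a Hilbert space, and let
$N_A(y)^2=\|y\|^2-\lim_k\|A^ky\|^2$. Then for every vector $x$, the sequence
$N_A(A^mx)$ decreases to $0$, and
$$\|(\Id-(A^\dagger)^nA^n)A^mf(A)x\|\leq\|f\|_\infty N_A(A^mx)\qquad
(n,m\in\nat,\ f\in\mathcal P).$$
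\end{lem}
\prf The first statement is clear. Since $0\leq\Id-(A^\dagger)^nA^n\leq\Id$,
we have
$$\|(\Id-(A^\dagger)^nA^n)y\|^2\leq\|y\|^2-\|A^ny\|^2\leq N_A(y)^2 .$$
The seminorm $N_A$ comes from a semi-inner product, and $N_A(Ay)\leq N_A(y)$.
So von Neumann's inequality in the associated Hilbert space gives
$N_A(f(A)A^mx)\leq\|f\|_\infty N_A(A^mx)$.\bs

\noindent\textbf{Proof of Proposition \ref{reverse}.}
Put $D_z=\Id-T_zS_z$. Let $a<\re z\leq1/2$, $w=1-\overline z$ and
$r=1/\re w$. Then $T_z^\dagger=S_w$ and $D_z^\dagger=\Id-T_wS_w$. For
$\xi\in L^{r'}$ and $v\in L^r$, Lemma \ref{harnack} and telescoping give
\begin{equation}\label{square}
\sum_{k\in\nat}|(T_z^kD_z\xi\,|\,v)|^2
\leq\|\xi\|_{r'}^2\sum_{k\in\nat}\|(\Id-T_wS_w)S_w^kv\|_r^2
\leq C_r^2\|\xi\|_{r'}^2\|v\|_r^2 .
\end{equation}
Thus the functional $f\mapsto(f(T_z)D_z\xi\,|\,v)$ is represented by a function
in $L^2(\bT)$. For $z=1/q$, this is condition (a) of Definition \ref{rev} for
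the vector $D_{1/q}\xi$. It also follows from \eqref{square} that
\begin{equation}\label{vn}
\|f(T_z)D_z\|\leq C_r\|f\|_\infty\qquad(f\in\mathcal P),
\end{equation}
with a constant depending on $\re z$ only.

It remains to show that $\omega_m(D_{1/q}\xi)\to0$ for every $\xi\in L^q$. For
$q=2$ this is Lemma \ref{hilbert}, so let $q>2$. By \eqref{vn}, the seminorms
$\xi\mapsto\omega_m(D_{1/q}\xi)$ are uniformly bounded, so we can assume that
$\xi$ is simple. Fix $b\in(a,1/q)$. For $n,m\in\nat$, a polynomial $f$ with
$\|f\|_\infty\leq1$, and a simple $v$ with $\|v\|_{q'}=1$, consider
$$\Psi(z)=\big((\Id-S_z^nT_z^n)T_z^mf(T_z)D_z\xi\,\big|\,
v_{1-\overline z}\big),\qquad v_z=\sgn(v)|v|^{q'z}.$$
This function is bounded and analytic on $\Sigma$, and $v_{1-1/q}=v$. By
\eqref{vn}, we have $|\Psi|\leq M$ on the line $\re z=b$, where $M\geq1$ does
not depend on $n,m,f,v$. By Lemma \ref{hilbert}, at $z=1/2+\mathrm it$ we have
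$$|\Psi(z)|\leq g_m(t):=N_{T_z}(T_z^mD_z\xi).$$
The functions $g_m$ are bounded by $2\|\xi\|_2$ and decrease to $0$ pointwise.
They are measurable: for each $k$ the map $t\mapsto T_z^kD_z\xi\in L^2$ is
weakly continuous, so its norm is lower semicontinuous.

Let $\nu$ be the part of the harmonic measure of the strip $b<\re z<1/2$ at
the point $1/q$ which is carried by the line $\re z=1/2$. It is a non-zero
measure. Since $\log|\Psi|$ is subharmonic and bounded above,
$$\log|\Psi(1/q)|\leq\log M+\int_\real\log g_m\,d\nu .$$
Taking the supremum over $n$, $f$ and $v$, we get the same bound for
$\log\omega_m(D_{1/q}\xi)$. By monotone convergence, this bound tends to
$-\infty$ as $m\to\infty$.\bs

\subsection{Proof of Theorem \ref{main}}

In case \ref{m3}, $S=T^\dagger$ is a reverse of $T$. Indeed, condition (b)
holds for every vector by Lemma \ref{hilbert}. Since $0\leq\Id-TS\leq\Id$, we
have $\|u-TSu\|^2\leq\|u\|^2-\|Su\|^2$, and this gives (a) on $\Ran D$ as in
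\eqref{square}. So Theorem \ref{abstract} applies.

In the other two cases $T$ is extendable. In case \ref{m1} this is Lemma
\ref{family}. In case \ref{m2}, the Riesz--Thorin theorem shows that the
constant family $T_z=T$ on the strip $1/r'<\re z<1/r$ consists of
contractions. If $p\geq2$, the result now follows from Proposition
\ref{reverse} and Theorem \ref{abstract}.

If $p<2$, we apply this to the extendable operator $T^\star$ on $L^{p'}$,
which has the same spectrum as $T$. The annihilator of a non-trivial invariant
or hyperinvariant subspace of $T^\star$ is such a subspace for $T$, and the
factorization statement is symmetric in $T$ and $T^\star$.\bs

\subsection{The noncommutative case}

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful
trace $\tau$. We refer to \cite{PX} for the spaces $L^p(\mathcal M)$.

\begin{thm}\label{nc}
Let $1\leq r<p<r'\leq\infty$, and let $T$ be a linear map on
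$L^r(\mathcal M)+L^{r'}(\mathcal M)$ which is a contraction on both summands.
If the spectrum of $T$ on $L^p(\mathcal M)$ contains $\bT$, then $T$ has a
non-trivial invariant subspace in $L^p(\mathcal M)$.
\end{thm}
\prf The spaces $L^s(\mathcal M)$, $1<s<\infty$, form a complex interpolation
scale, they are uniformly convex and uniformly smooth, and they satisfy
\eqref{bcl} for $s\leq2$ (see \cite{PX} and \cite{RX}). Put
$(u\,|\,v)=\tau(uv^*)$. Call $u$ simple if it is a finite sum
$\sum_ks_kw_k$, where $s_k>0$ and the $w_k$ are partial isometries whose
initial projections are pairwise orthogonal and of finite trace, and whose
final projections are pairwise orthogonal. By the polar decomposition and the
spectral theorem, simple elements are dense in each $L^s(\mathcal M)$. For a
simple $u$ with $\|u\|_s=1$, the element $u_z=\sum_ks_k^{sz}w_k$ is a unit
vector of $L^{1/\re z}(\mathcal M)$, and $u^\sharp=u_{1-1/s}$ is the norming
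vector of $u$.

Take the constant families $T_z=T$ and $S_z=T^\dagger$ on the strip
$1/r'<\re z<1/r$. The functions $\Phi$ and $\Psi$ are then finite sums of
exponentials, hence analytic. The proofs of Lemma \ref{harnack} and
Proposition \ref{reverse} use no other property of the spaces, so they apply
unchanged. We conclude by Theorem \ref{abstract}, passing to the adjoint if
$p<2$.\bs

With $r=1$, this includes all Dunford--Schwartz operators, and in particular
all unital completely positive maps which preserve the trace.

\section{Typical positive contractions}\label{styp}

Let $1<p<\infty$, and let $X=L^p(\mu)$ be separable and infinite dimensional.
The set $C_+(X)$ of positive contractions is closed in $C(X)$, and hence a
Polish space, both in the strong and in the strong-star topology. As in
\cite{EM}, a property is \emph{typical} if it holds on a co-meager set.

\begin{thm}\label{typical}
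In both topologies, a typical $T\in C_+(X)$ has a non-trivial invariant
subspace. If $p\neq2$, then a typical $T\in C_+(X)$ is not polynomially
bounded.
\end{thm}

For $X=\ell^2$ the first statement is in \cite{G}. The density argument below
is the usual one from \cite{EM}, \cite{GMM} and \cite{G}. By the second
statement, the theorem of \cite{AM} could not replace Theorem \ref{main} here.

\medskip

\prf Choose positive unit vectors $u_i\in X$ $(i\in\nat)$ with disjoint
supports. Let $P_k$ be the multiplication by the indicator function of the
complement of $\bigcup_{i\geq k}\mathrm{supp}\,u_i$. For $T\in C_+(X)$ put
$$T_kx=P_kTP_kx+\sum_{i\geq k}\Big(\int xu_i^{p-1}\,d\mu\Big)u_{i+1}.$$
Then $T_k\in C_+(X)$, and $T_k\to T$ in the strong-star topology. On the
closed span of $\{u_i\colon i\geq k\}$, the operator $T_k$ is the unilateral
shift of $\ell^p$.

Every $\lambda\in\bT$ is an approximate eigenvalue of the shift. So for
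$\lambda\in\bT$ and $n\geq1$, the set
$$\{T\in C_+(X)\colon\exists x\in X\ (\|x\|=1,\ \|Tx-\lambda x\|<1/n)\}$$
is dense and open in both topologies. Intersecting over $n$ and over a
countable dense set of $\lambda$, we see that $\bT\subseteq\sigma(T)$ is
typical. Theorem \ref{main} now gives the first statement.

A Rudin--Shapiro polynomial $f$ has $N=2^l$ coefficients $\pm1$ and satisfies
$\|f\|_\infty\leq\sqrt{2N}$. Looking at a column and at a row of the matrix of
$f$ of the shift, we get $\|f(T_k)\|\geq N^{\max(1/p,1/p')}$. So for $p\neq2$
and every $n$, the open set
$\{T\colon\exists f\in\mathcal P\ (\|f(T)\|>n\|f\|_\infty)\}$ is dense. This
proves the second statement.\bs

\section{An outlook to general contractions}\label{sout}

Positivity was used in Theorem \ref{main} only to place $T$ in the interior of
an analytic family of contractions. We do not know how to obtain a reverse,
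or a substitute for it, without such a family. The main question left open is
therefore the following.

\begin{prob}
Let $1<p<\infty$, $p\neq2$. Does every contraction on $\ell^p$ or $L^p[0,1]$
whose spectrum contains $\bT$ have a non-trivial invariant subspace?
\end{prob}

The constant in Lemma \ref{harnack} blows up as $r\to1$, and Lemma
\ref{zenger} relies on uniform convexity.

\begin{prob}
Does Theorem \ref{main} hold for positive contractions on $L^1$? Does it hold
for positive contractions on every uniformly convex Banach lattice?
\end{prob}

For polynomially bounded operators, R\'ejasse \cite{Re} turned factorization
into reflexivity.

\begin{prob}
Let $T$ be as in Theorem \ref{main}, with $\bT\subseteq\sigma(T)$ and with no
non-trivial hyperinvariant subspace. Is $T$ a reflexive operator?
\end{prob}

\end{document}
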